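\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SB}{\Sigma b}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Init}{Init}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[A short proof of the bound on local Betti numbers]{A Short Proof of the Polynomial Bound on the Local Betti Numbers of a Real Analytic Germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of L.~F.~Alberti's theorem, which bounds the sum of the Betti numbers of a generic $k$-dimensional affine section of a real analytic germ by a polynomial in the multiplicity $\mu$.

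The proof counts the critical points of the distance to the origin on the section, using the implicit function theorem and B\'ezout's inequality. It needs no stratification, no trivialization theorem, no bound on the degrees of defining equations, and no appeal to the Oleinik-Petrovsky bound.

Under the same hypotheses, it improves the bound from $\mu(2\mu-1)^{k-1}$ to $\mu(2\mu-1)^m$, where $m$ is the expected dimension of the section. The degree $m+1$ in $\mu$ is optimal.
\end{abstract}

\maketitle

The Oleinik-Petrovsky or Thom-Milnor bound (\cite{MilnorBetti,Thom}) controls the Betti numbers of a real algebraic set by the degrees of its equations. In \cite{Alberti}, L.~F.~Alberti proves a local version for analytic germs, in which the multiplicity replaces the degrees, and shows by examples that its hypotheses are needed. That proof first builds a homeomorphism between a section of the germ and a section of its tangent cone, using Whitney stratifications and three applications of the Thom-Mather theorem. It then obtains equations of low degree for the latter section from a theorem of J.~Heintz and D.~Mumford, and applies the global bound to them. We know of no other proof.

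Our starting point is that an upper bound does not require a homeomorphism. The distance to the origin is already a Morse function on a generic section of the germ. In polar coordinates, its critical points lie on finitely many arcs, and each arc carries at most one of them. These arcs start at the critical points of a linear form on one half of a section of the link of the tangent cone, which B\'ezout's inequality counts.

The ingredients have a long history. Combining Morse theory with B\'ezout's theorem is the method of \cite{MilnorBetti,Thom}. The rescaling we use is the deformation to the tangent cone, called the conic blow-up in \cite{Alberti}. Our arcs are branches of a polar curve, and polar curves are a standard tool for complex Milnor fibres (\cite{Le}, and \cite{Binyamini} for bounds on Betti numbers). Lemma \ref{lem:class}, which we prove in full, is a form of the known bound on the class of a variety. In \cite[\S 2.1]{Kharlamov}, V.~Kharlamov credits F.~Zak with its reduction to hypersurfaces, and uses it to sharpen a bound of Y.~Laszlo and C.~Viterbo \cite{LV} for smooth projective varieties. The case of finite sections reflects the classical description of multiplicity as the degree of a projection (\cite{Draper}), and we also prove it directly.

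We state the theorem in section \ref{sect:statement} and prove it in section \ref{sect:proof}, without using any result of \cite{Alberti}. Section \ref{sect:opt}, which is not needed for the proof, shows that the new exponent cannot be lowered.

\section{Statement of Main Results}\label{sect:statement}

\subsection{Local Betti Numbers}
We use the following conventions:
\begin{itemize}
\item $X\subset\R^n$ is a real analytic germ at $0$ of dimension $d$, identified with a small representative.
\item $B_\epsilon$ is the open ball of radius $\epsilon$ about $0$, and $S$ is the unit sphere.
\item $b_i(Y)$ is the rank of $H_i(Y)$, and $\SB(Y)=\sum_i b_i(Y)$.
\item \emph{Generic} means outside a set of measure zero.
\end{itemize}

\begin{defi}[Local Betti Numbers, after \cite{Alberti}]
Write an affine $k$-plane that misses the origin as $t+D$, with $D$ a vector subspace and $t\in D^\perp\setminus\{0\}$. For $\lambda,\epsilon>0$ put
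$$F_{\lambda,\epsilon}=X\cap(\lambda t+D)\cap B_\epsilon .$$
Then $b_i(X,k)$ is the essential supremum of $\lim_{\epsilon\to0}\lim_{\lambda\to0}b_i(F_{\lambda,\epsilon})$ over all such planes. The number $\SB(X,k)$ is defined in the same way from $\SB(F_{\lambda,\epsilon})$.
\end{defi}

Our bounds will be uniform in $\lambda$ and $\epsilon$, so the existence of these limits plays no role.

\subsection{Algebraic Tangent Cone}
Let $I\subset\R\{x\}=\R\{x_1,\dots,x_n\}$ be the ideal of analytic germs vanishing on $X$. The complexification $Z$ of $X$ is the complex germ defined by $I$. It has complex dimension $d$, and $X=Z\cap\R^n$ (\cite[chapter V]{Narasimhan}). For $f\neq0$, let $\Init f$ be the homogeneous part of $f$ of lowest degree, and $\ord f$ that degree.

\begin{defi}[Tangent Cone and Multiplicity]
Let $G$ be the quotient of $\R[x]$ by the ideal generated by the $\Init f$, $f\in I\setminus\{0\}$. The algebraic tangent cone is the $d$-dimensional scheme $T=\Spec G$. The multiplicity $\mu$ of $X$ is its degree. Thus the Hilbert polynomial of $G$ has leading term $\mu N^{d-1}/(d-1)!$ if $d\ge1$, and is zero if $d=0$.

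We write $\Sing T$ for the locus where the scheme $T$ is not regular, and $s$ for the dimension of its set of real points.
\end{defi}

Taking the Zariski dimension of $\Sing T$ instead can only increase $s$, so the theorem below covers that reading too.

The degree of a complex algebraic set will mean the sum of the degrees of its irreducible components. Let $T_d\subset\C^n$ be the union of the $d$-dimensional components of $T(\C)$. Since $\mu$ counts their degrees with positive multiplicities, $\deg T_d\le\mu$.

\subsection{Main Theorem and Optimality of the Exponent}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $2\le k\le n-1$ and $m=d+k-n$. For a generic affine $k$-plane $t+D$ there is $\epsilon_0>0$ such that the following holds for all $\lambda>0$ and $0<\epsilon\le\epsilon_0$.
\begin{enumerate}
\item If $k<n-d$, then $F_{\lambda,\epsilon}$ is empty. Hence $\SB(X,k)=0$.
\item If $k=n-d$, then $F_{\lambda,\epsilon}$ has at most $\mu$ points. Hence $\SB(X,k)=b_0(X,k)\le\mu$.
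\item If $n-d<k<n-s$ and $Z$ is pure dimensional, then $\SB(F_{\lambda,\epsilon})\le\mu(2\mu-1)^m$. Hence
$$\SB(X,k)\le\mu(2\mu-1)^{m}\le\mu(2\mu-1)^{k-1}.$$
\end{enumerate}
\end{theorem}

\begin{rema}
The last inequality holds because $m\le k-1$ unless $d=n$, in which case $\mu=1$. So theorem \ref{thm:main} contains the main theorem of \cite{Alberti}. In point (1), a generic plane also misses a fixed representative of $X$, since the projection of $X$ to $D^\perp$ has measure zero when $d<n-k$.
\end{rema}

\begin{prop}[Optimality of the Exponent]\label{prop:opt}
Let $2\le k\le n-1$ and $n-k<d<n$. For every even $\mu\ge2$ there is a germ of dimension $d$ and multiplicity $\mu$ that satisfies the hypotheses of point (3) and has $b_0(X,k)\ge(\mu/2)^{m+1}$.
\end{prop}

\section{Proof of Main Theorem}\label{sect:proof}
Subsection \ref{sub:finite} settles points (1) and (2) together. For point (3), subsection \ref{sub:morse} bounds the Betti numbers by a number of critical points on the tangent cone, and subsection \ref{sub:count} bounds that number. We use Sard's theorem, basic commutative algebra, and three textbook results.
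\begin{itemize}
\item[(W)] \emph{Weierstrass preparation} (\cite[chapter III]{Malgrange}). Let $E$ be a finitely generated $\R\{x\}$-module and $\ell\ne0$ a linear form. Elements of $E$ that span $E/\ell E$ over $\R$ generate $E$ over $\R\{\ell\}$.
\item[(M)] \emph{Morse inequality} (\cite[theorem 3.5]{MilnorMorse}). If a proper smooth function $F\to[0,\epsilon)$ on a manifold $F$ has at most $\kappa$ critical points, all nondegenerate, then $\SB(F)\le\kappa$.
\item[(B)] \emph{B\'ezout's inequality} (\cite[theorem 1 and lemma 2]{Heintz}). Complex algebraic sets satisfy $\deg(V\cap V')\le\deg V\cdot\deg V'$, and $\deg\overline{\pi(V)}\le\deg V$ for every linear map $\pi$.
\end{itemize}

We describe the plane by independent real linear forms $l_1,\dots,l_{n-k-1},\ell$:
$$L=\{l_1=\dots=l_{n-k-1}=0\},\qquad \lambda t+D=L\cap\{\ell=\lambda\}.$$
The map from forms to planes is a surjective submersion, and all conditions imposed below are Borel. By Fubini's theorem we may therefore choose the forms generically one after another.

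\subsection{Proof of points (1) and (2) of the main theorem}\label{sub:finite}
Put $\nu=0$ in case (1) and $\nu=\mu$ in case (2). We show that $F_{\lambda,\epsilon}$ has at most $\nu$ points.

In a graded quotient of $\R[x]$, a generic linear form lies in no associated prime other than $(x_1,\dots,x_n)$. Multiplication by it is then injective in large degrees, so passing to the quotient by it replaces the Hilbert polynomial by its first difference. Apply this to $l_1,\dots,l_{n-k-1},\ell$ in turn, starting from $G$. For $G'=G/(l_1,\dots,l_{n-k-1})$ and large $N$ we obtain
$$\dim G'_N=\nu,\qquad G'_{N+1}=\ell\,G'_N .$$
Fix such an $N\ge\nu$. Let $\mm$ be the maximal ideal of $\R\{x\}/(I,l_1,\dots,l_{n-k-1})$. The associated graded ring is a quotient of $G'$, so $\dim\mm^N/\mm^{N+1}\le\nu$ and $\mm^{N+1}=\ell\,\mm^N+\mm^{N+2}$. Nakayama's lemma gives $\mm^{N+1}=\ell\,\mm^N$.

By (W), $\mm^N$ is generated over $\R\{\ell\}$ by $\nu$ elements $w_1,\dots,w_\nu$. Hence, for some $\epsilon_0>0$, each of the finitely many monomials of degree $N$ satisfies an identity
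$$x^\alpha=\sum_{i=1}^{\nu}a_{\alpha i}(\ell(x))\,w_i(x)\qquad\text{on }X\cap L\cap B_{\epsilon_0}.$$
As $\ell$ is constant on $F_{\lambda,\epsilon}$, the forms of degree $N$ restrict to a space of functions on $F_{\lambda,\epsilon}$ of dimension at most $\nu$. On the hyperplane $\ell=\lambda\ne0$, however, these forms give all polynomials of degree at most $N$, and those take arbitrary values at any $\nu+1$ distinct points. So $F_{\lambda,\epsilon}$ has at most $\nu$ points. \qed

\subsection{Critical points on the germ come from the tangent cone}\label{sub:morse}
From now on we assume the hypotheses of point (3), so $m\ge1$. Put
$$K=T_d\cap L\cap S .$$
Since $\Sing T$ is a cone, $S\cap\Sing T$ is empty or has dimension $s-1$, which is less than the codimension $n-k-1$ of $L$. By the usual consequences of Sard's theorem (\cite[\S 1.7, \S 2.3]{GP}), a generic $L$ therefore satisfies:
\begin{itemize}
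\item[(G1)] $L\cap S$ avoids $\Sing T$, and $L$ is transverse to $T_d\cap\R^n$ at each point of $K$.
\end{itemize}
A cone is transverse to the sphere, so $K$ is a compact manifold of dimension $m$, possibly empty. Again by Sard's theorem, a generic $\ell$ satisfies:
\begin{itemize}
\item[(G2)] $\ell|_K$ is a Morse function, and $0$ is not one of its critical values.
\end{itemize}
Let $\kappa$ be the number of critical points of $\ell|_K$ at which $\ell>0$. As $K=-K$, the total number of critical points is $2\kappa$.

We write $X\cap L$ in polar coordinates:
$$\widehat X=\{(y,r)\in(L\cap S)\times\R\mid r>0,\ ry\in X\}.$$

\begin{lemma}\label{lem:chart}
Let $p\in L\cap S$. If $p\notin K$, then $\widehat X$ misses a neighborhood of $(p,0)$. If $p\in K$, then near $(p,0)$ the set $\widehat X$ is an open subset of an analytic submanifold of $(L\cap S)\times\R$ with a parametrization
$$(v,r)\mapsto(y(v,r),r),\qquad (v,r)\text{ near }0\text{ in }\R^m\times\R,$$
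where $y(\cdot,0)$ is a chart of $K$ centered at $p$.
\end{lemma}

\begin{proof}
For $f\in I\setminus\{0\}$, the function $\tilde f(y,r)=r^{-\ord f}f(ry)$ is analytic near $(p,0)$, vanishes on $\widehat X$, and equals $\Init f$ at $r=0$. If $p\notin T$, some $\tilde f$ is nonzero at $(p,0)$ and we are done.

Otherwise, by (G1), $T$ is smooth at $p$ of some dimension $e\le d$, and $e=d$ exactly when $p\in K$. Choose $f_1,\dots,f_{n-e}\in I$ whose initial forms have independent differentials at $p$. These forms define $T$ near $p$. Since
$$\partial_y\tilde f_i(y,r)=r^{1-\ord f_i}\,df_i(ry),$$
the $df_i$ are independent at $x=ry$ for every $(y,r)\in\widehat X$ close to $(p,0)$. Near such a point $x$, the set $Z$ thus lies in the complex manifold $f_1=\dots=f_{n-e}=0$, of dimension $e$. But $Z$ is pure dimensional, so it has dimension $d$ at $x$. Hence $e=d$, which settles the case $p\notin K$, and $Z$ coincides with that manifold near $x$.

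Taking real points, we see that near $(p,0)$ the set $\widehat X$ is open in the set of solutions of $\tilde f_1=\dots=\tilde f_{n-d}=0$ in $(L\cap S)\times\R$. By (G1), the $\Init f_i$ restricted to $L\cap S$ have independent differentials at $p$. The implicit function theorem gives the parametrization.
\end{proof}

\begin{prop}\label{prop:morse}
There is $\epsilon_0>0$ such that $\SB(F_{\lambda,\epsilon})\le\kappa$ for all $\lambda>0$ and $0<\epsilon\le\epsilon_0$.
\end{prop}

\begin{proof}
In polar coordinates, $F=F_{\lambda,\epsilon}$ is the part of $\widehat X$ where $r\,\ell(y)=\lambda$ and $r<\epsilon$. We study the function $r$ on $F$ in a neighborhood $U_p$ of each point $(p,0)$, $p\in L\cap S$, chosen independently of $\lambda$ and $\epsilon$.

If $p\notin K$, take $U_p$ disjoint from $\widehat X$. If $p\in K$, use the coordinates of lemma \ref{lem:chart} and put
$$h(v,r)=\ell(y(v,r)),\qquad g(v,r)=r\,h(v,r).$$
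Then $F\cap U_p$ is open in the level set $\{g=\lambda,\ r>0\}$, and $h(\cdot,0)$ is $\ell|_K$ in a chart. By (G2) there are three cases.
\begin{itemize}
\item \emph{$p$ is not critical for $\ell|_K$.} Take $U_p$ so small that $\partial_vh\neq0$. Then $dg$ and $dr$ are independent for $r>0$. So $F\cap U_p$ is a manifold on which $r$ has no critical point.
\item \emph{$p$ is critical and $\ell(p)<0$.} Take $U_p$ so small that $h<0$. Then $F\cap U_p$ is empty.
\item \emph{$p$ is critical and $\ell(p)>0$.} Take $U_p$ so small that $\partial_rg=h+r\,\partial_rh>0$, the Hessian $\partial_v^2h$ is invertible, and $\{\partial_vh=0\}$ is a single arc $v=v(r)$. Then $F\cap U_p$ is locally a graph $r=\rho(v)$, with
$$d\rho=-r\,\partial_vh/\partial_rg .$$
So the critical points of $r$ lie on the arc, and there the Hessian of $\rho$ is the invertible matrix $-r\,\partial_v^2h/\partial_rg$. Along the arc we have $\frac{d}{dr}g(v(r),r)=\partial_rg>0$, so $g$ takes the value $\lambda$ at most once. Thus $r$ has at most one critical point on $F\cap U_p$, and it is nondegenerate.
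\end{itemize}
By compactness, finitely many $U_p$ cover $(L\cap S)\times[0,\epsilon_0)$ for some $\epsilon_0>0$, which we take so small that $X\cap B_{\epsilon_0}$ is closed in $B_{\epsilon_0}$. The third case occurs for only $\kappa$ points $p$. So $F$ is a manifold, and the proper function $r:F\to[0,\epsilon)$ has at most $\kappa$ critical points, all nondegenerate. We conclude by (M).
\end{proof}

\subsection{Proof of point (3) of the main theorem}\label{sub:count}
It remains to bound $\kappa$.

\begin{lemma}\label{lem:class}
Let $W\subset\C^n$ be an algebraic set of pure dimension $m\ge1$ and degree at most $\delta$. A linear form $\ell$ has at most $\delta(\delta-1)^m$ isolated critical points on the smooth locus of $W$.
\end{lemma}

\begin{proof}
Components on which $\ell$ is constant carry no such points, so we discard them. Let $p_1,\dots,p_a$ be distinct isolated critical points. Each set $W_j=W\cap\{\ell=\ell(p_j)\}$ has dimension at most $m-1$. A generic linear map $u:\C^n\to\C^m$ has the following properties:
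\begin{itemize}
\item[(i)] $u|_W$ is finite, hence proper;
\item[(ii)] $u$ is a system of local coordinates on $W$ at each $p_j$;
\item[(iii)] $u(x)\ne u(p_j)$ for all $j$ and all $x\in W_j\setminus\{p_j\}$.
\end{itemize}
Here (i) is Noether normalization, and (ii) asks that $u$ be injective on finitely many tangent spaces of dimension $m$. For (iii), the equation $u(x-p_j)=0$ imposes $m$ conditions on $u$, whereas $x$ varies in dimension at most $m-1$.

Let $\pi=(u,\ell):W\to\C^m\times\C$. By (i) and (B), $\pi(W)$ is a hypersurface with a squarefree equation $P(u,z)$ of degree at most $\delta$. By (iii), $p_j$ is the only preimage of $\pi(p_j)$. By (i) and (ii), the hypersurface is therefore a graph $z=\varphi_j(u)$ near $\pi(p_j)$, where $\varphi_j$ is $\ell|_W$ in the coordinates $u$. As $P$ is squarefree, it is locally a unit times $z-\varphi_j(u)$. On the graph, $\partial_{u_i}P$ is then a unit times $\partial_{u_i}\varphi_j$. Hence the $a$ distinct points $\pi(p_j)$ are isolated solutions of
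$$P=\partial_{u_1}P=\dots=\partial_{u_m}P=0,$$
and (B) gives $a\le\delta(\delta-1)^m$.
\end{proof}

Now let $W$ be the union of the $m$-dimensional components of
$$T_d\cap(L\otimes\C)\cap\{y_1^2+\dots+y_n^2=1\}.$$
By (B), $\deg W\le2\mu$. By (G1), this intersection is defined near each point of $K$ by $n-m$ real equations with independent differentials. So $W$ is smooth along $K$, and an analytic chart of $K$ complexifies to a chart of $W$. The $2\kappa$ nondegenerate critical points of $\ell|_K$ are thus nondegenerate, hence isolated, critical points of $\ell|_W$. Lemma \ref{lem:class} gives $2\kappa\le2\mu(2\mu-1)^m$, and proposition \ref{prop:morse} gives
$$\SB(F_{\lambda,\epsilon})\le\kappa\le\mu(2\mu-1)^m .$$
This completes the proof of theorem \ref{thm:main}. \qed

\section{Proof of Optimality of the Exponent}\label{sect:opt}
We prove proposition \ref{prop:opt} with a cone over a familiar configuration of small spheres. Its hypotheses give $2\le m+1\le d$. Use coordinates $x_0,\dots,x_{n-1}$, put $q=\mu/2$, and let
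$$\phi=\sum_{i=1}^{d}\prod_{j=1}^{q}(x_i-j)^2 .$$
The real zeros of $\phi$ form the grid $\{1,\dots,q\}^d$. Choose $\eta>0$ that is not a complex critical value of $\phi$, and such that $\phi>\eta$ on the spheres of radius $1/3$ about the grid points. Let $f(x_0,\dots,x_d)$ be the homogenization of $\phi-\eta$, and let
$$X=\{f=x_{d+1}=\dots=x_{n-1}=0\}.$$

The complex projective hypersurface $f=0$ is smooth, because $\eta$ is a regular value and $f=\sum x_i^{2q}$ at infinity. Since $d\ge2$, $f$ is irreducible. It also changes sign, so the displayed equations generate the ideal of the cone $X$. They therefore define both $Z$ and $T$. It follows that $Z$ has pure dimension $d$, the multiplicity is $2q=\mu$, and $s=0$.

The $k$-plane $\{x_0=1,\ x_i=1\text{ for }m+2\le i\le d\}$ meets $\R^{d+1}\times\{0\}$ transversally, in an $(m+1)$-plane through $q^{m+1}$ grid points. For every nearby $k$-plane $A$, the intersection $A\cap(\R^{d+1}\times\{0\})$ thus contains $q^{m+1}$ disjoint closed balls with $f<0$ at the center and $f>0$ on the boundary. Each of them contains a connected component of $X\cap A$. Since $F_{\lambda,\epsilon}$ is homothetic to $X\cap A\cap B_{\epsilon/\lambda}$, it has at least $q^{m+1}$ components for small $\lambda$. This holds on an open set of planes, so $b_0(X,k)\ge(\mu/2)^{m+1}$. \qed

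\begin{thebibliography}{99}
\bibitem{Alberti} L.~F.~Alberti, \emph{Polynomial bound on the local Betti numbers of a real analytic germ}, Ann. Inst. Fourier \textbf{67} (2017), 367--396; arXiv:1607.02544.
\bibitem{Binyamini} G.~Binyamini, \emph{Multiplicity estimates: a Morse-theoretic approach}, arXiv:1406.1858.
\bibitem{Draper} R.~N.~Draper, \emph{Intersection theory in analytic geometry}, Math. Ann. \textbf{180} (1969), 175--204.
\bibitem{GP} V.~Guillemin and A.~Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.
\bibitem{Heintz} J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.
\bibitem{Kharlamov} V.~Kharlamov, \emph{Overview of topological properties of real algebraic surfaces}, arXiv:math/0502127.
\bibitem{LV} Y.~Laszlo and C.~Viterbo, \emph{Estimates of characteristic numbers of real algebraic varieties}, arXiv:math/0412250.
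\bibitem{Le} L\^e D\~ung Tr\'ang, \emph{Calcul du nombre de cycles \'evanouissants d'une hypersurface complexe}, Ann. Inst. Fourier \textbf{23} (1973), no.~4, 261--270.
\bibitem{Malgrange} B.~Malgrange, \emph{Ideals of Differentiable Functions}, Oxford University Press, 1966.
\bibitem{MilnorMorse} J.~Milnor, \emph{Morse Theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.
\bibitem{MilnorBetti} J.~Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.
\bibitem{Narasimhan} R.~Narasimhan, \emph{Introduction to the Theory of Analytic Spaces}, Lecture Notes in Math. 25, Springer, 1966.
\bibitem{Thom} R.~Thom, \emph{Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles}, in: Differential and Combinatorial Topology, Princeton University Press, 1965, 255--265.
\end{thebibliography}

\end{document}
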